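\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\ubd}{\overline{\dim}_{\textup{B}}\,}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}\,}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\uas}{\overline{\dim}_{\textup{A}}^{\theta}\,}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\pd}{\dim_{\mathrm{P}}}
\newcommand{\rn}{\mathbb{R}^n}

\title{A counting proof of the Falconer--Fraser--Shmerkin projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Falconer, Fraser and Shmerkin used the Assouad dimension and spectrum to limit how far the box and packing dimensions of a set can fall under a typical orthogonal projection. We give a short proof of their theorem, and of their estimate for the exceptional projections, by counting pairs of points. All three dimensions are read off from one inequality between covering numbers, which holds for all subsets of the given set simultaneously. The proof needs no capacities, dimension profiles, compact subsets, Baire category or Frostman measures, and it shows that the results on packing dimension hold for arbitrary sets.
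\end{abstract}

\section{Introduction and results}

Let $1\leq m<n$ be integers, let $G(n,m)$ be the Grassmannian of $m$-dimensional subspaces of $\rn$ with its invariant probability measure $\gamma$, and let $\pi_V$ denote orthogonal projection onto $V\in G(n,m)$. By the theorems of Marstrand \cite{mar} and Mattila \cite{mat}, every Borel set $F\subseteq\rn$ satisfies
\[
\hd \pi_V F=\min\{m,\hd F\}
\]
for almost all $V$, where $\hd$ denotes Hausdorff dimension.

This note concerns box and packing dimensions. For bounded $F$, write $N_r(F)$ for the least number of sets of diameter at most $r$ needed to cover $F$. Its \emph{lower} and \emph{upper box dimensions} are
\[
\lbd F=\varliminf_{r\to0}\frac{\log N_r(F)}{-\log r},\qquad
\ubd F=\varlimsup_{r\to0}\frac{\log N_r(F)}{-\log r},
\]
and it suffices to take these limits along $r=2^{-k}$. The \emph{packing dimension} of an arbitrary $F\subseteq\rn$ is
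\begin{equation}\label{packdim}
\pd F=\inf\Big\{\sup_j \ubd F_j : F\subseteq\bigcup_{j=1}^\infty F_j,\ F_j\text{ bounded}\Big\}.
\end{equation}
Requiring the $F_j$ to be compact gives the same value, since taking closures does not change box dimensions. We give the empty set dimension $0$, and refer to \cite{falconer} for background.

The Marstrand--Mattila formula fails for these dimensions \cite{jar,fh}. Their almost sure values are given instead by \emph{dimension profiles} \cite{fh2,how}, which can be expressed through capacities \cite{cap}. Falconer, Fraser and Shmerkin \cite{ffs} showed that the loss of dimension is controlled by two measures of the local size of $F$. Both are defined using the inequality
\begin{equation}\label{assouad}
N_r\big(F\cap B(x,R)\big)\leq C(R/r)^\alpha\qquad(x\in F),
\end{equation}
where, as throughout, balls are closed. The \emph{Assouad dimension} $\ad F$ is the infimum of those $\alpha$ for which \eqref{assouad} holds, with some constant $C$, whenever $0<r<R$. For $\theta\in(0,1)$, the \emph{upper Assouad spectrum} $\uas F$ is obtained by requiring \eqref{assouad} only when $0<r^\theta\leq R<1$. Its limit as $\theta\nearrow1$ is the \emph{quasi-Assouad dimension} $\qad F$. For $s>0$ put
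\[
\Delta_s^\theta(F)=\max\big\{0,\ \uas F-s,\ (\ad F-s)(1-\theta)\big\}.
\]
Clearly $\Delta_s^\theta(E)\leq\Delta_s^\theta(F)$ if $E\subseteq F$.

We prove the two main theorems of \cite{ffs} in the following form.

\begin{thm}\label{main}
Let $1\leq m<n$ and $\theta\in(0,1)$. For every non-empty bounded $F\subseteq\rn$,
\begin{equation}\label{bound}
\ubd\pi_VF\geq\ubd F-\Delta_m^\theta(F)\qquad\text{for almost all }V\in G(n,m).
\end{equation}
This is also true for $\lbd$, and it is true for $\pd$ for every non-empty $F\subseteq\rn$.
\end{thm}

\begin{thm}\label{exc}
Let $1\leq m<n$, $s\in(0,m)$ and $\theta\in(0,1)$, and put $d=m(n-m)-(m-s)$. For every non-empty bounded $F\subseteq\rn$, the set
\[
\big\{V\in G(n,m):\ubd\pi_VF<\ubd F-\Delta_s^\theta(F)\big\}
\]
has zero $d$-dimensional Hausdorff measure, and so Hausdorff dimension at most $d$. This is also true for $\lbd$, and it is true for $\pd$ for every non-empty $F\subseteq\rn$.
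\end{thm}

In \cite{ffs} the statements on packing dimension are made for Borel sets. That hypothesis can therefore also be dropped from the consequences drawn there, such as the following.

\begin{cor}
Let $F\subseteq\rn$ be non-empty with $\qad F\leq m$. Then $\pd\pi_VF=\pd F$ for almost all $V\in G(n,m)$, and likewise for $\lbd$ and $\ubd$ when $F$ is bounded.
\end{cor}

\begin{proof}
Projections do not increase these dimensions, and $\Delta_m^\theta(F)\to0$ as $\theta\nearrow1$. Apply Theorem \ref{main} along a sequence of values of $\theta$.
\end{proof}

The proof in \cite{ffs} bounds the dimension profiles of $F$ by a potential estimate and then applies the projection theorems of \cite{cap}. Packing dimension takes a second argument. One finds a compact subset of $F$ all of whose relatively open pieces have nearly full packing dimension, which is where $F$ has to be Borel (compare \cite{jp}), and then applies Baire's theorem and the projection theorem for packing profiles. The bound on the exceptional set relies in addition on Frostman's lemma for Borel subsets of $G(n,m)$. The exposition in \cite{survey} also passes through profiles, as do the recent extensions by Angelini \cite{ang} and Zhang \cite{zhang}.

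Here we show directly that if $F$ is bounded and $\eta>\Delta_m^\theta(F)$ then, for almost all $V$ and all small $r=2^{-k}$,
\begin{equation}\label{key}
N_r(E)^2\leq c_n\, r^{-\eta}\,N_r(F)\,N_r(\pi_VE)\qquad\text{for every }E\subseteq F,
\end{equation}
where $c_n$ depends only on $n$. The case $E=F$ gives both box dimensions. Since $E$ may depend on $V$, we can also apply \eqref{key} to the preimages of the sets in any countable cover of $\pi_VF$, and packing dimension then follows from its definition. The inequality is weak when $E$ is much smaller than $F$, but only the largest pieces of a cover matter in \eqref{packdim}.

Counting pairs with close projections and applying the Cauchy--Schwarz inequality is the standard discrete form of Kaufman's method \cite{kau}, and a version for measures appears in \cite{cap}. The closest earlier argument is that of Orponen \cite[Section 2]{orp}. He observes that one such count controls all large subsets of a finite set, a principle he traces to Marstrand. He combines this with pigeonholing and Hausdorff content to reprove two theorems of Lutz and Stull \cite{ls}, which bound the dimensions of projections of non-Borel sets $F$ in terms of $\hd F$. Our contribution is to use the principle in the form \eqref{key}, which compares $E$ with $F$ at each scale and so makes the second argument for packing dimension unnecessary. The division of scales in Lemma \ref{local} is taken from \cite{ffs}.

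\section{Collisions and proof of Theorem \ref{main}}

The only fact about projections that we quote is the elementary estimate
\begin{equation}\label{trans}
\gamma\{V:|\pi_Vz|\leq\rho\}\leq c\,(\rho/|z|)^m\qquad(z\in\rn\setminus\{0\},\ \rho>0),
\end{equation}
with $c$ depending only on $n$ and $m$, see \cite[Lemma 3.11]{matbook}. By invariance, the left-hand side is the proportion of the unit sphere lying within $\rho/|z|$ of a fixed subspace of codimension $m$.

In the lemmas, $F\subseteq\rn$ is non-empty and bounded, $\theta\in(0,1)$ is fixed, and $r$ ranges over the numbers $2^{-k}$ with $k\geq2$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on $F$, $n$, $m$, $\theta$ and the exponents that have been fixed.

For each $r$ choose a maximal set $P_r\subseteq F$ with mutual distances greater than $r$. The balls $B(x,r)$ with $x\in P_r$ cover $F$, and $\#(P_r\cap A)\leq N_r(F\cap A)$ for every set $A$. In particular $\#P_r\leq N_r(F)\lesssim r^{-n}$. We say that an ordered pair $(x,y)\in P_r\times P_r$, possibly with $x=y$, \emph{collides under $V$} if
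\[
|\pi_V(x-y)|\leq3r,
\]
and we let $Q_r(V)$ be the number of such pairs.

The first lemma unpacks the definition of $\Delta_s^\theta$.

\begin{lma}\label{local}
If $s>0$ and $\delta>\Delta_s^\theta(F)$, then
\[
\#\big(P_r\cap B(x,R)\big)\lesssim r^{-\delta}(R/r)^s\qquad(x\in F,\ R>r).
\]
\end{lma}

\begin{proof}
The hypothesis says that $\delta>0$, $\ad F<s+\delta/(1-\theta)$ and $\uas F<s+\delta$. Hence
\[
\#\big(P_r\cap B(x,R)\big)\lesssim
\begin{cases}
(R/r)^s\,(R/r)^{\delta/(1-\theta)}&\text{if }r<R\leq r^\theta,\\
(R/r)^s\,(R/r)^{\delta}&\text{if }r^\theta<R<1,
\end{cases}
\]
and in both cases the second factor is at most $r^{-\delta}$. The case $R\geq1$ follows by covering $F$ with finitely many balls of radius $1/2$ centred in $F$.
\end{proof}

Next, a typical projection causes few collisions.

\begin{lma}\label{few}
If $\eta>\Delta_m^\theta(F)$, then almost every $V$ satisfies
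\begin{equation}\label{good}
Q_r(V)\leq r^{-\eta}N_r(F)\qquad\text{for all sufficiently small }r.
\end{equation}
\end{lma}

\begin{proof}
Fix $\delta$ with $\Delta_m^\theta(F)<\delta<\eta$. Given $x\in P_r$, list the points of $P_r$ as $y_1=x,y_2,y_3,\dots$ in order of distance from $x$. For $i\geq2$ the ball $B(x,|x-y_i|)$ contains at least $i$ of them, so $i\lesssim r^{-\delta}(|x-y_i|/r)^m$ by Lemma \ref{local}. Thus \eqref{trans} gives
\[
\gamma\{V:(x,y_i)\text{ collides under }V\}\lesssim r^{-\delta}/i,
\]
which is trivially true for $i=1$ as well. Summing over $i\leq\#P_r\lesssim r^{-n}$ and then over $x$,
\[
\int Q_r\,d\gamma\lesssim r^{-\delta}\log(1/r)\,N_r(F).
\]
By Markov's inequality, $\gamma\{V:Q_r(V)>r^{-\eta}N_r(F)\}\lesssim r^{\eta-\delta}\log(1/r)$. This is summable over $r=2^{-k}$, so the Borel--Cantelli lemma gives \eqref{good}.
\end{proof}

Finally, if there are few collisions then no large subset of $F$ has a small projection.

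\begin{lma}\label{cs}
For every $V$, every $r$ and every $E\subseteq F$,
\[
N_r(E)^2\leq c_n\,Q_r(V)\,N_r(\pi_VE),
\]
where $c_n$ depends only on $n$.
\end{lma}

\begin{proof}
Let $P$ be the set of $x\in P_r$ for which $B(x,r)$ meets $E$. These balls cover $E$, so $N_r(E)^2\leq c_n(\#P)^2$ with $c_n=N_1(B(0,1))^2$. Cover $\pi_VE$ by sets $U_1,\dots,U_N$ of diameter at most $r$, where $N=N_r(\pi_VE)$. Assign to each $x\in P$ one index $i$ such that $\pi_Vx$ is within distance $r$ of a point of $U_i$, and let $a_i$ be the number of points with index $i$. Any two points with the same index collide, so by the Cauchy--Schwarz inequality
\[
(\#P)^2=\Big(\sum_{i=1}^Na_i\Big)^2\leq N\sum_{i=1}^Na_i^2\leq N\,Q_r(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta>\Delta_m^\theta(F)$, and suppose first that $F$ is bounded. By Lemmas \ref{few} and \ref{cs}, almost every $V$ satisfies \eqref{key} for all sufficiently small $r$. For such $V$, taking $E=F$ gives $N_r(\pi_VF)\geq c_n^{-1}r^\eta N_r(F)$, so
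\begin{equation}\label{box}
\lbd\pi_VF\geq\lbd F-\eta\qquad\text{and}\qquad\ubd\pi_VF\geq\ubd F-\eta.
\end{equation}
For the same $V$, taking logarithms and upper limits in \eqref{key} gives
\begin{equation}\label{subsets}
2\,\ubd E\leq\eta+\ubd F+\ubd\pi_VE\qquad\text{for every }E\subseteq F.
\end{equation}

Now let $F$ be arbitrary and let $t>\pd F$. By \eqref{packdim}, $F$ is a countable union of non-empty bounded sets $F_j$ with $\ubd F_j<t$. Since $\Delta_m^\theta(F_j)<\eta$, almost every $V$ satisfies \eqref{subsets} with $F_j$ in place of $F$, for all $j$. Fix such a $V$, and let $\{K_i\}$ be any countable cover of $\pi_VF$ by bounded sets. The bounded sets $E_{ij}=F_j\cap\pi_V^{-1}K_i$ cover $F$, and $\pi_VE_{ij}\subseteq K_i$, so
\[
2\pd F\leq2\sup_{i,j}\ubd E_{ij}\leq\eta+t+\sup_i\ubd K_i.
\]
Taking the infimum over the covers $\{K_i\}$,
\begin{equation}\label{pack}
\pd\pi_VF\geq2\pd F-t-\eta.
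\end{equation}
To finish, let $\eta\searrow\Delta_m^\theta(F)$ and $t\searrow\pd F$ along sequences in \eqref{box} and \eqref{pack}.
\end{proof}

\section{Exceptional projections and proof of Theorem \ref{exc}}

Only Lemma \ref{few} needs to be changed. We do this by covering the set of subspaces with many collisions directly.

Give $G(n,m)$ the usual metric $\|\pi_V-\pi_W\|$, where $\|\cdot\|$ is the operator norm, and put $D=m(n-m)$. Since $G(n,m)$ is a compact smooth $D$-dimensional manifold with normalised volume $\gamma$, a ball of radius $\rho\leq1$ has measure $\gtrsim\rho^D$. Consequently, if $0<\rho\leq1$ and $\mathcal V\subseteq G(n,m)$ has mutual distances greater than $\rho$, then
\begin{equation}\label{net}
\#\{V\in\mathcal V:|\pi_Vz|\leq3\rho|z|\}\lesssim\rho^{m-D}\qquad(z\in\rn\setminus\{0\}).
\end{equation}
Indeed, the balls of radius $\rho/2$ about the subspaces being counted are disjoint and lie in $\{W:|\pi_Wz|\leq4\rho|z|\}$, which has measure $\lesssim\rho^m$ by \eqref{trans}.

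Recall that the Hausdorff content $\mathcal H^d_\infty(Z)$ is the infimum of $\sum_i(\operatorname{diam}U_i)^d$ over all countable covers $\{U_i\}$ of $Z$. It is countably subadditive, and for $d>0$ it has the same null sets as Hausdorff measure $\mathcal H^d$.

\begin{lma}\label{fewer}
Let $s\in(0,m)$ and $d=D-m+s$. If $\eta>\Delta_s^\theta(F)$, then $\mathcal H^d$-almost every $V$ satisfies \eqref{good}.
\end{lma}

\begin{proof}
Fix $\delta,\delta'$ with $\Delta_s^\theta(F)<\delta<\delta'<\eta$. Say that $(x,y)\in P_r\times P_r$ has \emph{type} $j\in\{0,1,2,\dots\}$ if $2^jr<|x-y|\leq2^{j+1}r$. Every pair of distinct points has a type, and $\lesssim\log(1/r)$ types occur. By Lemma \ref{local} there are $\lesssim2^{js}r^{-\delta}N_r(F)$ pairs of type $j$.

Let $Z_{r,j}$ be the set of $V$ under which more than $r^{-\delta'}N_r(F)$ pairs of type $j$ collide, and let $\mathcal V$ be a maximal subset of $Z_{r,j}$ with mutual distances greater than $2^{-j}$. If a pair $(x,y)$ of type $j$ collides under $V$, then $|\pi_V(x-y)|\leq3\cdot2^{-j}|x-y|$. By \eqref{net}, this happens for $\lesssim2^{j(D-m)}$ members of $\mathcal V$. Counting these collisions in two ways,
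\[
\#\mathcal V\cdot r^{-\delta'}N_r(F)\lesssim2^{j(D-m)}\cdot2^{js}r^{-\delta}N_r(F).
\]
The balls of radius $2^{-j}$ centred in $\mathcal V$ cover $Z_{r,j}$, so
\[
\mathcal H^d_\infty(Z_{r,j})\lesssim\#\mathcal V\cdot2^{-jd}\lesssim r^{\delta'-\delta}.
\]
Hence $Z_r=\bigcup_jZ_{r,j}$ has content $\lesssim r^{\delta'-\delta}\log(1/r)$, which is summable over $r=2^{-k}$. By subadditivity, the set of $V$ lying in infinitely many $Z_r$ has content zero, and so it is $\mathcal H^d$-null, as $d\geq s>0$. For any other $V$, summing over the types and adding the $\#P_r$ pairs with $x=y$ gives
\[
Q_r(V)\lesssim r^{-\delta'}\log(1/r)\,N_r(F)
\]
for all small $r$. Since $\delta'<\eta$, this implies \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
The proof of Theorem \ref{main} involves $\gamma$ only through Lemma \ref{few} and the fact that a countable union of null sets is null. It therefore applies word for word with $\mathcal H^d$, $\Delta_s^\theta$ and Lemma \ref{fewer} in place of $\gamma$, $\Delta_m^\theta$ and Lemma \ref{few}.
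\end{proof}

\end{document}
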